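\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\add{\operatorname{\mathsf{add}}}
\def\cm{\operatorname{\mathsf{CM}}}
\def\lcm{\operatorname{\mathsf{\underline{CM}}}}
\def\db{\operatorname{\mathsf{D^b}}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\mf{\operatorname{\mathsf{MF}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\Hom{\operatorname{Hom}}
\def\lhom{\operatorname{\underline{Hom}}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\gr{\operatorname{gr}}
\def\spec{\operatorname{Spec}}
\def\radius{\operatorname{radius}}
\def\size{\operatorname{size}}
\def\syz{\Omega}
\def\m{\mathfrak{m}}
\def\RG{\mathbf{R}\Gamma}
\def\cA{\mathcal{A}}
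\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\begin{document}
\title[Uniform bounds for categories of matrix factorizations]{Uniform bounds for the radius of categories\\of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13C60, 13D09, 14F08}
\keywords{alteration, dimension, hypersurface, matrix factorization, radius, singularity category}

\begin{abstract}
Given non-zerodivisors $x_1,\dots,x_n$ of a commutative noetherian ring, let $r$ be the largest dimension of their categories of matrix factorizations.
Shimada and Takahashi proved that the extensions of these matrix factorizations form a category of radius at most $r+1$.
We lower this bound to $\max\{r,1\}$, and then obtain bounds which do not involve the factors at all.
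The singularity category of an excellent local hypersurface of dimension one has Rouquier dimension at most one, in any characteristic.
For a hypersurface of dimension $d\ge1$, defined by a polynomial over any field or by a power series in characteristic zero, the Rouquier dimension is at most $2d-1$.
No bound smaller than $d$ is possible.
\end{abstract}
\maketitle

\section{Introduction}

The dimension of a triangulated category, due to Rouquier \cite{R}, counts the cones needed to build every object from a single one.
Its counterparts for categories of modules are the dimension, radius and size of Dao and Takahashi \cite{radius,dim}.
We estimate these invariants for categories of matrix factorizations, and hence for singularity categories of hypersurfaces.

For a commutative noetherian ring $R$, we write $\mod R$ for the category of finitely generated modules, $\cm(R)$ for that of maximal Cohen--Macaulay modules, and $\ds(R)$ for the quotient of $\db(\mod R)$ by the perfect complexes.
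Fix a commutative noetherian ring $S$.
For a non-zerodivisor $x\in S$, the category $\mf(x)\subseteq\mod S/(x)$ of matrix factorizations consists of the modules which are cokernels of injective maps of free $S$-modules of finite rank.
Given $\X\subseteq\mod S/(x)$ and $\Y\subseteq\mod S/(y)$, the subcategory $\X\ast\Y$ of $\mod S/(xy)$ consists of the modules having a submodule in $\X$ with quotient in $\Y$.
Shimada and Takahashi \cite[Theorem 1.1]{ST} proved for non-zerodivisors $x_1,\dots,x_n$ that
$$
\radius(\mf(x_1)\ast\cdots\ast\mf(x_n))\le\sup\{\dim\mf(x_1),\dots,\dim\mf(x_n)\}+1.
$$
Our first theorem shows that the added $1$ is needed only when the supremum is zero.

\begin{thm}\label{A}
Let $x_1,\dots,x_n$ be non-zerodivisors of a commutative noetherian ring $S$, and let $\X_i$ be a subcategory of $\mf(x_i)$ for each $i$.
Then
$$
\size(\X_1\ast\cdots\ast\X_n)\le\sup\{1,\size\X_1,\dots,\size\X_n\}.
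$$
In particular,
$$
\radius(\mf(x_1)\ast\cdots\ast\mf(x_n))\le\sup\{1,\dim\mf(x_1),\dots,\dim\mf(x_n)\}.
$$
\end{thm}

The application in \cite{ST}, which refines work of Kawasaki, Nakamura and Shimada, concerns a regular local ring $S$ of dimension two.
It gives $\dim\ds(S/(f))\le1$ when $f$ is a product of elements defining rings of finite CM-representation type, and gives no new information when $f$ is irreducible.
It turns out that no condition on the factors is needed.

\begin{thm}\label{B}
Let $(S,\m)$ be a regular local ring of dimension two, let $0\ne f\in\m$, and put $R=S/(f)$.
Assume that the completion of $R_{\mathrm{red}}$ is reduced, as is the case when $R$ is excellent.
Then
$$
\dim\ds(R)=\radius\cm(R)\le1.
$$
If $R$ is moreover henselian, this number is $0$ when $R$ has finite CM-representation type, and $1$ otherwise.
\end{thm}

In arbitrary dimension, Ballard, Favero and Katzarkov \cite{BFK} bounded $\dim\ds(R)$ by $2\ell-1$ for a complete isolated hypersurface singularity over an algebraically closed field of characteristic zero, where $\ell$ is the Loewy length of the Tjurina algebra.
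Dugas and Leuschke \cite{DL} improved this for a special class of equations.
Bounds for more general rings were given by Dao and Takahashi \cite{DT}, Liu \cite{Liu}, Esentepe and Takahashi \cite{ET}, and Dey and Mifune \cite{DM}.
These involve invariants of the singularity, such as Loewy lengths or multiplicities attached to ideals annihilating $\ds(R)$.
Bounds in terms of the Krull dimension are known for varieties with mild singularities, for instance rational ones; see Lank and Peng \cite{LP}.
As far as we know, no such bound was available for arbitrary hypersurfaces, even in dimension one.

\begin{thm}\label{C}
Let $k$ be a field and $d\ge1$ an integer.
\begin{enumerate}[\rm(1)]
\item
Let $f$ be a nonzero nonunit of $S$, where either $S=k[t_0,\dots,t_d]$, or $S=k[\![t_0,\dots,t_d]\!]$ and $k$ has characteristic zero.
If $R$ is $S/(f)$ or a localization of it, then
$$
\dim\ds(R)\le2d-1.
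$$
\item
One has $\dim\ds(k[\![t_0,\dots,t_d]\!]/(t_0^2))=d$.
\end{enumerate}
\end{thm}

The singularities in (1) need not be isolated, and $f$ need not be squarefree.
By (2), the best uniform bound for power series in characteristic zero lies between $d$ and $2d-1$.
We do not know its value for $d\ge2$.
For categories of extensions we get the following.

\begin{cor}\label{D}
Let $k$ be a field of characteristic zero, $d\ge1$, and $x_1,\dots,x_n$ any nonzero elements of $k[\![t_0,\dots,t_d]\!]$.
Then $\radius(\mf(x_1)\ast\cdots\ast\mf(x_n))\le2d-1$.
\end{cor}

All three theorems rest on a variant of the exact sequence of \cite[Lemma 2.3]{ST}.
For Theorems \ref{B} and \ref{C} we first change the base so that $f$ becomes a product of elements defining regular schemes.
The module $\bigoplus_iS/(x_1\cdots x_i)$ which then appears is familiar from Burban, Iyama, Keller and Reiten \cite{BIKR}, who showed that it is cluster tilting for reduced plane curves with smooth branches.
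Transferring generation along a proper morphism by splitting the structure sheaf is an idea found in \cite{L,LO}, and sheaves of noncommutative algebras are treated from this viewpoint in \cite{DLM}.
Our use of vanishing of $\Ext$ follows Rouquier's bound for smooth varieties \cite[Proposition 7.9]{R}, with Castelnuovo--Mumford regularity in place of a resolution of the diagonal.
The next section contains the proofs.

\section{Proofs of the results}

Rings are noetherian, and commutative except for endomorphism rings.
Modules are finitely generated, and subcategories are full and closed under isomorphisms.

Let $G$ be an $R$-module.
We write $\syz G$ for a syzygy of $G$, which is defined up to projective summands, and $\add G$ for the category of direct summands of finite direct sums of copies of $G$.
For $r\ge1$, the category $|G|_r$ consists of the direct summands of modules having a filtration of length $r$ with factors in $\add G$.
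The category $[G]_r$ is defined in the same way, with factors in the additive closure of $R$ and the modules $\syz^iG$ for $i\ge0$.
These descriptions agree with the inductive definitions in \cite{radius,ST}.
The {\em size}, {\em radius} and {\em dimension} of $\X\subseteq\mod R$ are the infima of the integers $r\ge0$ such that, for some $G\in\mod R$, one has $\X\subseteq|G|_{r+1}$, $\X\subseteq[G]_{r+1}$ and $\X=[G]_{r+1}$, respectively.
In Theorem \ref{A}, the size of $\X_i$ is taken over $S/(x_i)$, and the left-hand sides over $S/(x_1\cdots x_n)$.

In a triangulated category $\mathcal T$, we denote by $\langle G\rangle_r$ the category of objects built from $G$ by shifts, finite direct sums, direct summands and at most $r-1$ cones.
Then $\dim\mathcal T$ is the infimum of the $r\ge0$ with $\mathcal T=\langle G\rangle_{r+1}$ for some $G$.

\begin{rem}\label{facts}
We use the following known facts.
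\begin{enumerate}[(1)]
\item
If $M\in|G|_r$, then $\syz M\in|\syz G\oplus R|_r$ by the horseshoe lemma.
\item
Let $x\in S$ be a non-zerodivisor and $M\in\mf(x)$.
Over $S/(x)$ one has $\syz^2M\cong M$ and $[M]_r=|M\oplus\syz M\oplus S/(x)|_r$; see \cite[Proposition 2.1 and Lemma 2.6]{ST}.
Hence $\size\mf(x)\le\dim\mf(x)$.
If $S$ is regular local, then $\mf(x)=\cm(S/(x))$.
\item
For a local hypersurface $R$, the category $\ds(R)$ is equivalent to the stable category $\lcm(R)$ \cite[Theorem 4.4.1]{B}, whose shift functor has square isomorphic to the identity.
One has $\dim\ds(R)=\dim\cm(R)=\radius\cm(R)$; see \cite[Proposition 3.5(3)]{dim} or \cite[Lemma 2.8]{ST}.
\item
A morphism is {\em $G$-ghost} if $\Hom(G[i],-)$ sends it to zero for all $i$, and {\em $G$-coghost} if $\Hom(-,G[i])$ does.
A composite of $r$ $G$-ghost morphisms with source in $\langle G\rangle_r$ is zero, and so is a composite of $r$ $G$-coghost morphisms with target in $\langle G\rangle_r$; see \cite[Lemma 4.11]{R}.
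\end{enumerate}
\end{rem}

Whenever non-zerodivisors $x_1,\dots,x_n\in S$ are given, we put $g_0=1$ and $g_i=x_1\cdots x_i$.
The first lemma is a variant of \cite[Lemma 2.3]{ST}.
We need it in a form which records the maps.

\begin{lem}\label{key}
Let $0=M_0\subseteq\cdots\subseteq M_n=M$ be $S$-modules with $M_i/M_{i-1}\in\mf(x_i)$.
Write $M_i/M_{i-1}\cong F_i/K_i$, where $K_i\subseteq F_i$ are free $S$-modules.
Then $M\in\mf(g_n)$, and there is an exact sequence
$$
0\to\bigoplus_{j=1}^nK_j/g_{j-1}K_j\xrightarrow{\ \alpha\ }\bigoplus_{i=1}^nF_i/g_{i-1}K_i\xrightarrow{\ \beta\ }M\to0
$$
with the following properties.
The component $\alpha_{ij}$ is zero for $i>j$, and is the inclusion for $i=j$.
For each $l$, the map $\beta$ sends the sum of the first $l$ summands onto $M_l$.
\end{lem}

\begin{proof}
The horseshoe lemma provides an exact sequence $0\to\bigoplus_jK_j\xrightarrow{a}\bigoplus_iF_i\to M\to0$ in which $F_1\oplus\cdots\oplus F_l$ maps onto $M_l$, and $a=(a_{ij})$ is upper triangular with the inclusions on its diagonal.
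As $g_nM=0$, we get $M\in\mf(g_n)$.

For $i<j$ the element $g_{i-1}x_i$ divides $g_{j-1}$.
Since $x_iF_i\subseteq K_i$, we have $a_{ij}(g_{j-1}K_j)\subseteq g_{i-1}K_i$.
Thus $a$ restricts to an endomorphism of $\bigoplus_jg_{j-1}K_j$.
This endomorphism is upper triangular with identities on the diagonal, so it is bijective.
Dividing the source and the target of $a$ by $\bigoplus_jg_{j-1}K_j$ gives the required sequence.
\end{proof}

For an $S/(g_n)$-module $M$, set $\gr_iM=(0:_Mg_i)/(0:_Mg_{i-1})$.
This module is killed by $x_i$, and multiplication by $g_{i-1}$ embeds it in $M$.

\begin{lem}\label{free}
Put $E=\bigoplus_{i=1}^nS/(g_i)$.
Let $M$ be an $S/(g_n)$-module such that $\gr_iM$ is free over $S/(x_i)$ for all $i$.
Then there is an exact sequence $0\to E''\to E'\to M\to0$ with $E',E''\in\add E$ which stays exact under $\Hom_S(E,-)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{key} with $M_i=(0:_Mg_i)$, $F_i=S^{p_i}$ and $K_i=x_iF_i$, where $p_i$ is the rank of $\gr_iM$.
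We get the sequence with $E''=\bigoplus_i(S/(g_{i-1}))^{p_i}$ and $E'=\bigoplus_i(S/(g_i))^{p_i}$.
The first $l$ summands of $E'$ are killed by $g_l$, and their sum maps onto $(0:_Mg_l)$.
Hence $\Hom_S(S/(g_l),E')\to\Hom_S(S/(g_l),M)$ is surjective for every $l$.
\end{proof}

Let $x,g\in S$ be non-zerodivisors.
By a {\em cover} of an $S/(x)$-module $V$ we mean a surjection $\varepsilon:F\to V$ from a free $S$-module.
We put $\Phi_g(\varepsilon)=F/g\Ker\varepsilon$, which is an $S/(gx)$-module.
The next lemma is essentially \cite[Lemma 2.5]{ST}, extended to generators which need not be matrix factorizations.

\begin{lem}\label{phi}
\begin{enumerate}[\rm(1)]
\item
Let $0\to V'\to V\to V''\to0$ be an exact sequence of $S/(x)$-modules, and let $\varepsilon',\varepsilon''$ be covers of $V',V''$.
The cover $\varepsilon$ of $V$ given by the horseshoe lemma yields exact sequences
$$
0\to\Ker\varepsilon'\to\Ker\varepsilon\to\Ker\varepsilon''\to0,\qquad
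0\to\Phi_g(\varepsilon')\to\Phi_g(\varepsilon)\to\Phi_g(\varepsilon'')\to0.
$$
\item
Let $\gamma$ be a cover of an $S/(x)$-module $G$.
If $V\in|G|_r$, then $\Phi_g(\varepsilon)\in|\Phi_g(\gamma)\oplus S/(g)|_r$ over $S/(gx)$ for every cover $\varepsilon$ of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first sequence is part of the horseshoe lemma.
Multiplication by $g$ is injective on free modules, so it identifies this sequence with the sequence of the submodules $g\Ker(-)$.
The snake lemma gives the second sequence.

(2) Let $\varepsilon:F\to V$ and $\eta:F'\to V$ be covers.
As in Schanuel's lemma, the maps $(\varepsilon,0)$ and $(0,\eta)$ from $F\oplus F'$ to $V$ differ by an automorphism of $F\oplus F'$.
Therefore
$$
\Phi_g(\varepsilon)\oplus F'/gF'\cong F/gF\oplus\Phi_g(\eta).
$$
So the conclusion holds for all covers of $V$ once it holds for one.
As $\Phi_g$ commutes with direct sums of covers, the conclusion passes to finite direct sums and direct summands.
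This settles the case $r=1$, and the general case follows by applying (1) along a filtration.
\end{proof}

To prove Theorem \ref{A}, we show that the first term of the sequence in Lemma \ref{key} can be absorbed into a resolution of the second.
A similar saving of one cone occurs in Orlov's computation of the dimension of the derived category of a smooth curve \cite{O}.

\begin{proof}[\bf Proof of Theorem \ref{A}]
We may assume that $r=\sup\{1,\size\X_1,\dots,\size\X_n\}$ is finite.
Put $R_i=S/(x_i)$ and $R=S/(g_n)$.
Choose $R_i$-modules $G_i$ with $\X_i\subseteq|G_i|_{r+1}$, choose covers $\gamma_i$ of $G_i'=G_i\oplus\syz_{R_i}G_i\oplus R_i$, and define the $R$-module
$$
H=\bigoplus_{i=1}^n\bigl(\Phi_{g_{i-1}}(\gamma_i)\oplus S/(g_{i-1})\bigr).
$$
Let $M\in\X_1\ast\cdots\ast\X_n$.
It has a filtration with factors $V_i=F_i/K_i\in\X_i$, where $K_i\subseteq F_i$ are free.
Let $\alpha,\beta$ be as in Lemma \ref{key}, and put $T=\bigoplus_jK_j/g_{j-1}K_j$.
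Note that $T\in\add H$.

For each $i$ there is an exact sequence $0\to U_i\to V_i\oplus W_i\to Z_i\to0$ of $R_i$-modules with $U_i\in\add G_i$ and $Z_i\in|G_i|_r$.
Pulling it back along a surjection from a free $R_i$-module onto $Z_i$, we obtain an exact sequence
$$
0\to L_i\to C_i\to V_i\oplus W_i\to0
$$
with $C_i\in\add G_i'$ and $L_i=\syz_{R_i}Z_i\in|G_i'|_r$.
Cover $V_i\oplus W_i$ by the direct sum of $F_i\to V_i$ and some cover of $W_i$, and take any cover of $L_i$.
Lemma \ref{phi} with $g=g_{i-1}$ gives a cover $\varepsilon_i$ of $C_i$ and an exact sequence of $R$-modules
$$
0\to L_i'\to C_i'\xrightarrow{\ \theta_i\ }F_i/g_{i-1}K_i\oplus W_i'\to0,
$$
where $C_i'=\Phi_{g_{i-1}}(\varepsilon_i)\in\add H$ and $L_i'\in|H|_r$.

We claim that each map $(\alpha_{ij},0):K_j/g_{j-1}K_j\to F_i/g_{i-1}K_i\oplus W_i'$ lifts through $\theta_i$.
Its source is free over $S/(g_{j-1})$.
So it is enough to find a submodule of $C_i'$ which is killed by $g_{j-1}$ and whose image contains that of $(\alpha_{ij},0)$.
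For $i>j$ the map is zero.
For $i<j$ we take $C_i'$ itself, which is killed by the divisor $g_i$ of $g_{j-1}$.
For $i=j$ we take $\Ker\varepsilon_j/g_{j-1}\Ker\varepsilon_j$.
By the first sequence of Lemma \ref{phi}(1), its image contains $K_j/g_{j-1}K_j\oplus0$.
This proves the claim.

Let $L,C,W$ be the direct sums of the $L_i',C_i',W_i'$, respectively, and let $N$ be the kernel of the surjection
$$
C\xrightarrow{\ \bigoplus\theta_i\ }\Bigl(\bigoplus_iF_i/g_{i-1}K_i\Bigr)\oplus W\xrightarrow{\ \beta\oplus1\ }M\oplus W.
$$
There is an exact sequence $0\to L\to N\to T\to0$, and it splits by the claim.
As $r\ge1$, we get $N\cong L\oplus T\in|H|_r$.
Composing a surjection from a free $R$-module onto $C$ with $C\to M\oplus W$ gives an exact sequence
$$
0\to\syz_RC\to\syz_R(M\oplus W)\to N\to0.
$$
Hence $\syz_RM\in|H\oplus\syz_RH\oplus R|_{r+1}$.
Since $M\in\mf(g_n)$, Remark \ref{facts}(1) and (2) give
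$$
M\cong\syz_R^2M\in|\syz_RH\oplus\syz_R^2H\oplus R|_{r+1}.
$$
The module $H$ does not depend on $M$, so the first inequality follows.
The second follows from the first, because the radius is at most the size and $\size\mf(x_i)\le\dim\mf(x_i)$.
\end{proof}

\begin{rem}
Let $S$ be a regular local ring of dimension two.
Then $\cm(S/(g_n))=\mf(x_1)\ast\cdots\ast\mf(x_n)$, as shown in the proof of \cite[Corollary 1.2]{ST}.
So Theorem \ref{A} improves that corollary to
$$
\dim\ds(S/(x_1\cdots x_n))\le\sup\{1,\dim\ds(S/(x_1)),\dots,\dim\ds(S/(x_n))\},
$$
with no assumption on completions.
The entry $1$ cannot be omitted here or in Theorem \ref{A}.
Indeed, for $S=k[\![t_0,t_1]\!]$ one has $\dim\mf(t_0)=0$, while $\mf(t_0)\ast\mf(t_0)$ has radius one by Theorem \ref{C}(2).
\end{rem}

For Theorem \ref{B} we need a substitute for Puiseux expansions which works in every characteristic, including ramified mixed characteristic.
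We write $\ell(-)$ for length.

\begin{lem}\label{split}
Let $(S,\m,k)$ be a complete regular local ring of dimension two, and let $0\ne f\in\m$.
There is a regular local $S$-algebra $S'$, free of finite rank over $S$, in which $f=z_1\cdots z_e$ with each $S'/(z_i)$ a discrete valuation ring.
\end{lem}

\begin{proof}
Choose a regular system of parameters $x,y$ with $x\nmid f$.
This is possible because, for any regular system of parameters $x,y$, the primes $x+y^j$ with $j\ge2$ are pairwise non-associate.
Write $f=q_1\cdots q_s$ with the $q_i$ prime, and put
$$
e=\ell(S/(x,f))=\sum_{i=1}^s\ell(S/(x,q_i))\ge s.
$$
We argue by induction on $e-s$, for all triples $(S,x,f)$ at once.
If $e=s$, then $(x,q_i)=\m$ for all $i$, and we take $S'=S$.
Otherwise some prime factor $q$ of $f$ satisfies $\ell(S/(x,q))\ge2$.

The integral closure $W$ of $S/(q)$ is a complete discrete valuation ring, finite over $S$.
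Choose a surjection of $S$-algebras $S[t,Z_1,\dots,Z_l]\to W$ sending $t$ to a uniformizer.
Let $T$ be the completion of this polynomial ring at the preimage of the maximal ideal of $W$.
Then $T$ surjects onto $W$.
The sequence $x,y,t$ is $T$-regular, and $T/(x,y,t)$ is the completion of $k[Z_1,\dots,Z_l]$ at a maximal ideal.
Hence $T$ is regular, with a regular system of parameters $x,y,t,w_1,\dots,w_l$.
After subtracting multiples of $t$, we may assume that the $w_i$ map to zero in $W$.
The image of $x$ in $W$ is a nonzero nonunit, so $x-ut^b$ maps to zero for some unit $u\in T$ and some $b\ge1$.
Set
$$
S_1=T/(x-ut^b,w_1,\dots,w_l).
$$
This is a complete regular local ring with regular system of parameters $t,y$, and it surjects onto $W$.
Its residue field is finite over $k$, and $\m S_1=(t^b,y)$.
As $S$ is complete, $S_1$ is finite over $S$.
It is free over $S$ because $x,y$ is an $S_1$-regular sequence.

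The map $S/(x)\to S_1/(t)$ is a local homomorphism of discrete valuation rings with common uniformizer $y$, so it preserves valuations.
Therefore $t\nmid f$, $\ell(S_1/(t,f))=e$ and $\ell(S_1/(t,q))\ge2$, where lengths are now taken over $S_1$.
The kernel of $S_1\to W$ is generated by a prime element $q'$ dividing $q$, and $\ell(S_1/(t,q'))=\ell(W/tW)=1$.
Thus $q$ is reducible in $S_1$, and $f$ has more than $s$ prime factors there, counted with multiplicity.
The induction hypothesis applies to $(S_1,t,f)$ and completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
By Remark \ref{facts}(3), for the first assertion it suffices to find $G$ with $\lcm(R)=\langle G\rangle_2$.

Suppose first that $S$ is complete.
Take $S'$ and $z_1,\dots,z_e$ as in Lemma \ref{split}, and put $E=\bigoplus_{i=1}^eS'/(z_1\cdots z_i)$.
This is a maximal Cohen--Macaulay $R$-module.
For $M\in\cm(R)$, the $S'/(f)$-module $M'=S'\otimes_SM$ has projective dimension at most one over $S'$, and hence has no nonzero submodule of finite length.
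The modules $\gr_iM'$, formed with respect to $z_1,\dots,z_e$, embed in $M'$.
So they are free over the discrete valuation rings $S'/(z_i)$.
Lemma \ref{free} gives an exact sequence $0\to E''\to E'\to M'\to0$ with $E',E''\in\add E$.
Regard it as a sequence of $R$-modules.
Since $M'$ is a direct sum of copies of $M$, we obtain $M\in\langle E\rangle_2$.

Now let $S$ be arbitrary, and take $E\in\cm(\widehat R)$ with $\lcm(\widehat R)=\langle E\rangle_2$.
We first show that $E$ is a direct summand of $\widehat G$ for some $G\in\cm(R)$.
Let $x\in\m$ be $R$-regular.
The ring $\widehat R_x$ is the product of the rings $\widehat S_P/(f)$, where $P$ runs over the minimal primes of $f\widehat S$.
By assumption, each discrete valuation ring $\widehat S_P$ has a prime factor $q\in S$ of $f$ as a uniformizer.
Hence every $\widehat R_x$-module is a direct summand of $\widehat L_x$, where $L$ is a finite direct sum of modules $S/(q^j)$ with $q$ prime and $q^j\mid f$.
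Choose such an $L$ and $N\in\cm(\widehat R)$ with $(E\oplus N)_x\cong\widehat L_x$.
After multiplication by a power of $x$, this isomorphism embeds $E\oplus N$ in $\widehat L$ with cokernel of finite length.
The image contains $\m^h\widehat L$ for some $h$, so it is the completion of a submodule $G$ of $L$.
This $G$ is as required.
Replacing $G$ by $G\oplus\syz G$, we may assume that $\add G$ is closed under shifts in $\lcm(R)$.

Let $M^0\in\cm(R)$.
The modules $\lhom_R(-,-)$ are finitely generated.
So for $i=0,1$ there are exact triangles $G^i\to M^i\xrightarrow{u_i}M^{i+1}\to G^i[1]$ in $\lcm(R)$ with $G^i\in\add G$ and $u_i$ a $G$-ghost morphism.
As $\lhom$ commutes with completion, each $\widehat{u_i}$ is $\widehat G$-ghost.
Since the completion of $M^0$ lies in $\langle\widehat G\rangle_2$, Remark \ref{facts}(4) gives $\widehat{u_1}\widehat{u_0}=0$.
By faithful flatness, $u_1u_0=0$.
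Thus $M^0$ is a direct summand of the fibre of $u_1u_0$, which belongs to $\langle G\rangle_2$ by the octahedral axiom.

Finally, if $R$ is henselian, then $\dim\cm(R)=0$ exactly when $R$ has finite CM-representation type, by \cite[Proposition 3.7(1)]{dim}.
\end{proof}

\begin{rem}
For reduced $R$ the hypothesis of Theorem \ref{B} is also necessary: if $\widehat R$ is not reduced, then $\dim\ds(R)=\infty$.
Suppose to the contrary that $\lcm(R)=\langle G\rangle_r$.
As $R$ is reduced, $\lhom_R(G,G)$ has finite length, so some power $\m^h$ kills all morphisms in $\lcm(R)$.
It then kills $\Ext_R^2(L,L)$ for every $R$-module $L$, because $\dim R=1$.
Choose a prime $z\in\widehat S$ with $z^2\mid f$ and an $R$-regular element $x\in\m$.
Put $I=(z,x^s)$ and $L=\widehat S/I$, which is an $R$-module of finite length.
Since $f\in I^2$, the differentials in Tate's resolution \cite{Ta} of $L$ over $\widehat R$ have entries in $I$.
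Hence $\Ext_R^2(L,L)$ is a nonzero free $L$-module.
So $\m^h\subseteq(z,x^s)$ for all $s$, which is impossible.
\end{rem}

In higher dimension we replace the finite extension of Lemma \ref{split} by an alteration.
This requires two more lemmas, one local and one global.

\begin{lem}\label{local}
Let $B$ be a regular local ring of dimension $h$, and let $a_1,\dots,a_n\in B$.
Put $x_i=y-a_i\in B[y]$, $\Lambda=B[y]/(g_n)$ and $E=\bigoplus_{i=1}^nB[y]/(g_i)$.
If a $\Lambda$-module $M$ is free over $B$, then the right $\End_\Lambda(E)$-module $\Hom_\Lambda(E,M)$ has projective dimension at most $h$.
\end{lem}

\begin{proof}
If $h=0$, then $M$ is a direct sum of modules $B[y]/((y-a)^j)$ with $(y-a)^j\mid g_n$.
Each of these is a direct summand of some $B[y]/(g_i)$ by the Chinese remainder theorem, so $M\in\add E$.

Let $h\ge1$.
Right $\add E$-approximations exist, and they are surjective since $\Lambda\in\add E$.
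So there is an exact sequence
$$
0\to N\to E_{h-2}\to\cdots\to E_0\to M\to0
$$
with $E_j\in\add E$ which stays exact under $\Hom_\Lambda(E,-)$; for $h=1$ we mean $N=M$.
It stays exact under each functor $(0:_{(-)}g_i)=\Hom_\Lambda(B[y]/(g_i),-)$, and therefore under each $\gr_i$.
The $B$-module $\gr_i(B[y]/(g_l))$ is isomorphic to $B$ for $i\le l$ and is zero for $i>l$, so $\gr_iE_j$ is free over $B$.
The module $\gr_iM$ embeds in the free $B$-module $M$, so it has projective dimension at most $h-1$ over $B$.
It follows that $\gr_iN$ is free over $B=B[y]/(x_i)$ for all $i$.
Splice the sequence above with the one given by Lemma \ref{free} for $N$, and apply $\Hom_\Lambda(E,-)$.
The result is a projective resolution of $\Hom_\Lambda(E,M)$ of length at most $h$.
\end{proof}

The global lemma adapts Mumford's regularity argument \cite[Lecture 14]{Mu} to complexes.

\begin{lem}\label{global}
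Let $X$ be a closed subscheme of $\mathbb P^N_A$, where $A$ is a noetherian ring, and suppose that the fibres of $X\to\spec A$ have dimension at most $c$.
Let $\cA$ be a coherent $\cO_X$-algebra, not necessarily commutative, and let $\cD$ be the derived category of complexes of right $\cA$-modules with bounded coherent cohomology.
For each $d\ge0$ there is an object $\mathcal G\in\cD$ with the following property.
If $\cF$ is a coherent right $\cA$-module with $\Ext_\cA^q(\cF,\cL)=0$ for all $q>d$ and all coherent $\cL$, then $\cF\in\langle\mathcal G\rangle_{c+d+1}$.
\end{lem}

\begin{proof}
Recall that $H^i(X,-)$ vanishes on coherent sheaves for $i>c$, by the theorem on formal functions.
For $K\in\cD$, the hypercohomology $H^i(X,K(l))=\Hom_\cD(\cA(-l),K[i])$ is a finitely generated $A$-module.
Call $K$ {\em $m$-regular} if $H^i(X,K(l))=0$ whenever $i\ge1$ and $i+l\ge m$.
By Serre's vanishing theorem, $\cA$ is $\rho$-regular for some $\rho\ge1$.
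We establish three assertions about an $m$-regular complex $K$.

(i) {\em The cohomology sheaves $\mathcal H^i(K)$ vanish for $i>0$.}
Indeed, for $l\gg0$ the sheaf $\mathcal H^i(K)(l)$ is globally generated, and its module of global sections is $H^i(X,K(l))=0$.

(ii) {\em Put $V=H^0(\mathbb P^N_A,\cO(1))$. The map $V\otimes_AH^0(X,K(l))\to H^0(X,K(l+1))$ is surjective for $l\ge m$.}
The Koszul complex gives exact sequences of vector bundles on $X$
$$
0\to Z_{i+1}\to\textstyle\bigwedge^{i+1}V\otimes_A\cO_X(-i)\to Z_i\to0\qquad(0\le i\le N),
$$
with $Z_0=\cO_X(1)$ and $Z_{N+1}=0$.
Tensor them with $K(l)$.
The cokernel of the map in question embeds in $H^1(X,Z_1\otimes K(l))$.
For $i\ge1$ we have $H^i(X,K(l-i))=0$, so $H^i(X,Z_i\otimes K(l))$ embeds in $H^{i+1}(X,Z_{i+1}\otimes K(l))$.
As $Z_{N+1}=0$, the cokernel is zero.

(iii) {\em There is an exact triangle $K'\to\cA(-m)^b\to K\to K'[1]$ with $K'$ being $(m+\rho)$-regular.}
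Define the middle map by a system of generators of $H^0(X,K(m))$.
For $i\ge1$ and $i+l\ge m+\rho$, consider the exact sequence
$$
H^{i-1}(X,\cA(l-m))^b\to H^{i-1}(X,K(l))\to H^i(X,K'(l))\to H^i(X,\cA(l-m))^b.
$$
The last term is zero by the choice of $\rho$.
If $i\ge2$, then the second term is zero, since $i-1+l\ge m$.
If $i=1$, then $l\ge m$, and the first map is surjective by repeated use of (ii).
In both cases $H^i(X,K'(l))=0$.

Now put $s=c+d+1$ and $\mathcal G=\bigoplus_{j=0}^{s-1}\cA(-j\rho)$.
The complex $K_0=\cF[c]$ is $0$-regular, because $H^i(X,K_0(l))=H^{i+c}(X,\cF(l))=0$ for $i\ge1$.
By (iii) there are exact triangles
$$
K_{j+1}\to\cA(-j\rho)^{b_j}\to K_j\to K_{j+1}[1]\qquad(0\le j<s),
$$
where $K_j$ is $j\rho$-regular for $0\le j\le s$.
The composite $K_0\to K_1[1]\to\cdots\to K_s[s]$ lies in $\Hom_\cD(\cF,K_s[d+1])$.
This group is zero by (i) and the hypothesis on $\cF$.
So $K_0$ is a direct summand of the fibre of the composite, which belongs to $\langle\mathcal G\rangle_s$ by the octahedral axiom.
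\end{proof}

We also use the derived direct summand theorem of Bhatt \cite[Theorem 1.2]{Bh}: {\em if $A$ is a regular ring and $X\to\spec A$ is proper and surjective, then $A\to\RG(X,\cO_X)$ is a split monomorphism in the derived category of $A$.}

\begin{prop}\label{main}
Let $A$ be a regular domain of finite Krull dimension $d$, let $f\in A[y]$ be monic of degree $n\ge1$, and put $R=A[y]/(f)$.
Let $X\to\spec A$ be a surjective projective morphism with fibres of dimension at most $c$, where $X$ is regular of dimension at most $d$.
Suppose that $f=(y-a_1)\cdots(y-a_n)$ for some $a_i\in H^0(X,\cO_X)$.
Then $\dim\ds(R)\le d+c$.
\end{prop}

\begin{proof}
Put $g_i=(y-a_1)\cdots(y-a_i)$, and set
$$
\cR=\cO_X\otimes_AR,\qquad\cE=\bigoplus_{i=1}^n\cO_X[y]/(g_i),\qquad\cA=\mathcal{E}nd_\cR(\cE).
$$
Take $\cD$ and $\mathcal G$ as in Lemma \ref{global}.
The ring $R$ maps to the centre of $\cA$.
As $X$ is proper over $A$, we have an exact functor $\RG(X,-):\cD\to\db(\mod R)$.
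Put $G=\RG(X,\mathcal G)$.

Every object of $\ds(R)$ is isomorphic to a shift of a $d$th syzygy over $R$.
Such a syzygy is projective over $A$, since $R$ is free over $A$ and $A$ has global dimension $d$.
It therefore suffices to prove that $M\in\langle G\rangle_{c+d+1}$ for each $R$-module $M$ which is projective over $A$.

Put $\cM=\cO_X\otimes_AM$ and $\cF=\mathcal{H}om_\cR(\cE,\cM)$.
For a coherent right $\cA$-module $\cL$, the sheaf $\mathcal{E}xt_\cA^q(\cF,\cL)$ is coherent, with stalk $\Ext^q_{\cA_x}(\cF_x,\cL_x)$ at $x\in X$.
By Lemma \ref{local} applied to $B=\cO_{X,x}$, this stalk is zero when $\dim\cO_{X,x}<q$.
So the sheaf is zero for $q>d$, and otherwise its support has dimension at most $d-q$.
Grothendieck's vanishing theorem yields
$$
H^p(X,\mathcal{E}xt_\cA^q(\cF,\cL))=0\qquad(p+q>d).
$$
By the local-to-global spectral sequence, $\Ext_\cA^q(\cF,\cL)=0$ for $q>d$.
Lemma \ref{global} now gives $\cF\in\langle\mathcal G\rangle_{c+d+1}$, and hence $\RG(X,\cF)\in\langle G\rangle_{c+d+1}$.

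Since $\cR$ is a direct summand of $\cE$, the sheaf of $R$-modules $\cM$ is a direct summand of $\cF$.
Computing with the \v{C}ech complex of a finite affine cover, we see that $\RG(X,\cM)\cong\RG(X,\cO_X)\otimes_AM$ as complexes of $R$-modules.
As $M$ is flat over $A$, the functor $-\otimes_AM$ passes from the derived category of $A$ to that of $R$.
Bhatt's theorem thus shows that $M$ is a direct summand of $\RG(X,\cM)$ in $\db(\mod R)$.
Consequently $M\in\langle G\rangle_{c+d+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
(1) Localization induces an essentially surjective exact functor of singularity categories, so we may assume $R=S/(f)$.
Change coordinates, and in the complete case use the Weierstrass preparation theorem.
We may then assume that $R=A[y]/(f)$ with $f$ monic, where $A$ is $k[t_1,\dots,t_d]$ or $k[\![t_1,\dots,t_d]\!]$.
Let $B$ be the domain generated over $A$ by the roots of $f$ in an algebraic closure of the fraction field of $A$.
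It is finite over $A$.

There is a surjective, generically finite, projective morphism $X\to\spec B$ with $X$ regular and integral.
In the polynomial case this follows from de Jong's theorem that every variety over a field has a regular quasi-projective alteration \cite[Theorem 4.1]{dJ}.
In the complete case $B$ is an excellent domain of characteristic zero containing a field, so $\spec B$ has a regular blow-up \cite{H}, \cite[Theorem 1.1]{Te}.

The morphism $X\to\spec A$ is surjective, generically finite and projective, and $\dim X\le d$ by the dimension inequality.
Its generic fibre has dimension zero.
The other fibres miss the generic point of $X$, so they have dimension at most $d-1$.
Proposition \ref{main} with $c=d-1$ gives $\dim\ds(R)\le2d-1$.

(2) Write the ring as $R=A[y]/(y^2)$ with $A=k[\![t_1,\dots,t_d]\!]$.
Proposition \ref{main} with $X=\spec A$ gives $\dim\ds(R)\le d$.
For the opposite inequality we carry over to $\ds(R)$ the coghost construction of Mifune \cite[Theorem 2.4]{Mi}, who attributes the method to Letz.

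Let $G\in\ds(R)$, and put $N_0=R/(y)=A$.
Suppose that $N_{i-1}$ has been defined.
The modules $\Hom_{\ds(R)}(N_{i-1},G[j])$ are finitely generated and $2$-periodic in $j$.
So there is $m_i\ge1$ such that $t_i^{m_i}$ kills all their $t_i$-power torsion.
Put $N_i=N_{i-1}/t_i^{m_i+1}N_{i-1}$, and let $v_i:N_{i-1}\to N_i$ be $t_i^{m_i}$ times the projection.
The composite of the projection with any morphism $N_i\to G[j]$ is killed by $t_i^{m_i+1}$, and hence by $t_i^{m_i}$.
Thus $v_i$ is $G$-coghost.

The map $v=v_d\cdots v_1$ sends $1$ to the nonzero element $t_1^{m_1}\cdots t_d^{m_d}$ of $N_d=A/(t_1^{m_1+1},\dots,t_d^{m_d+1})$.
As $N_0$ is maximal Cohen--Macaulay over the Gorenstein ring $R$, we have $\Hom_{\ds(R)}(N_0,N_d)=\lhom_R(N_0,N_d)$; see \cite{B}.
Any map from $N_0$ to a free $R$-module $F$ has image in $yF$.
Since $yN_d=0$, the map $v$ does not factor through a free module.
So $v\ne0$ in $\ds(R)$, and $N_d\notin\langle G\rangle_d$ by Remark \ref{facts}(4).
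As $G$ was arbitrary, $\dim\ds(R)\ge d$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{D}]
Put $R=k[\![t_0,\dots,t_d]\!]/(x_1\cdots x_n)$.
We may assume that $R\ne0$.
By Lemma \ref{key} and Remark \ref{facts}(2), the category $\mf(x_1)\ast\cdots\ast\mf(x_n)$ is contained in $\cm(R)$.
Its radius is therefore at most $\radius\cm(R)=\dim\ds(R)$, which is at most $2d-1$ by Theorem \ref{C}(1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFK}
{\sc M. Ballard; D. Favero; L. Katzarkov}, Orlov spectra: bounds and gaps, {\em Invent. Math.} {\bf 189} (2012), 359--430.
\bibitem{Bh}
{\sc B. Bhatt}, On the direct summand conjecture and its derived variant, {\em Invent. Math.} {\bf 212} (2018), 297--317.
\bibitem{B}
{\sc R.-O. Buchweitz}, {\em Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.
\bibitem{BIKR}
{\sc I. Burban; O. Iyama; B. Keller; I. Reiten}, Cluster tilting for one-dimensional hypersurface singularities, {\em Adv. Math.} {\bf 217} (2008), 2443--2484.
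\bibitem{radius}
{\sc H. Dao; R. Takahashi}, The radius of a subcategory of modules, {\em Algebra Number Theory} {\bf 8} (2014), 141--172.
\bibitem{dim}
{\sc H. Dao; R. Takahashi}, The dimension of a subcategory of modules, {\em Forum Math. Sigma} {\bf 3} (2015), e19.
\bibitem{DT}
{\sc H. Dao; R. Takahashi}, Upper bounds for dimensions of singularity categories, arXiv:1203.1683.
\bibitem{DLM}
{\sc T. De Deyn; P. Lank; K. Manali Rahul}, Descent and generation for noncommutative coherent algebras over schemes, arXiv:2410.01785.
\bibitem{DM}
{\sc S. Dey; Y. Mifune}, Upper bounds for dimensions of singularity categories and their annihilators, arXiv:2408.12206.
\bibitem{DL}
{\sc A. S. Dugas; G. J. Leuschke}, Some extensions of theorems of Kn\"orrer and Herzog--Popescu, arXiv:1709.01916.
\bibitem{ET}
{\sc \"O. Esentepe; R. Takahashi}, Annihilators and decompositions of singularity categories, arXiv:2306.13223.
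\bibitem{H}
{\sc H. Hironaka}, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, {\em Ann. of Math. (2)} {\bf 79} (1964), 109--326.
\bibitem{dJ}
{\sc A. J. de Jong}, Smoothness, semi-stability and alterations, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 83} (1996), 51--93.
\bibitem{L}
{\sc P. Lank}, Descent conditions for generation in derived categories, arXiv:2308.08080.
\bibitem{LO}
{\sc P. Lank; N. Olander}, Approximation by perfect complexes detects Rouquier dimension, arXiv:2401.10146.
\bibitem{LP}
{\sc P. Lank; F. Peng}, Remarks on diagonal dimension for algebraic stacks, arXiv:2605.13416.
\bibitem{Liu}
{\sc J. Liu}, Annihilators and dimensions of the singularity category, arXiv:2202.09584.
\bibitem{Mi}
{\sc Y. Mifune}, A lower bound for the Rouquier dimension of derived categories over commutative rings, arXiv:2606.31246.
\bibitem{Mu}
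{\sc D. Mumford}, {\em Lectures on curves on an algebraic surface}, Ann. of Math. Stud. {\bf 59}, Princeton Univ. Press, 1966.
\bibitem{O}
{\sc D. Orlov}, Remarks on generators and dimensions of triangulated categories, {\em Mosc. Math. J.} {\bf 9} (2009), no. 1.
\bibitem{R}
{\sc R. Rouquier}, Dimensions of triangulated categories, {\em J. K-Theory} {\bf 1} (2008), 193--256.
\bibitem{ST}
{\sc K. Shimada; R. Takahashi}, On the radius of the category of extensions of matrix factorizations, arXiv:1907.07473.
\bibitem{Ta}
{\sc J. Tate}, Homology of Noetherian rings and local rings, {\em Illinois J. Math.} {\bf 1} (1957), 14--27.
\bibitem{Te}
{\sc M. Temkin}, Desingularization of quasi-excellent schemes in characteristic zero, {\em Adv. Math.} {\bf 219} (2008), 488--522.
\end{thebibliography}
\end{document}
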